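\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\p{\partial}
\def\l{\lambda}
\def\cK{\mathcal{K}}
\def\bV{\overline{V}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The even $L_p$-Minkowski problem below $p=0$]{On uniqueness in the even $L_p$-Minkowski problem below the logarithmic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the even $L_p$-Minkowski problem with data $\mu$ is uniquely solvable for all $p$ in an interval $(-\varepsilon,1)$ if and only if the mass of $\mu$ near great subspheres decays like a power of the distance. The proof rests on a lower bound for the first even eigenvalue of the Hilbert--Brunn--Minkowski operator, which shows that the eigenvalue is minimal exactly at direct sums. We also prove that the eigenvalue is Lipschitz in the Banach--Mazur distance on all symmetric convex bodies, which settles a conjecture of He and Liu.
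\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and let $\cK_e$ be the set of origin-symmetric convex bodies in $\R^n$. For $K\in\cK_e$ we write $h_K$ for the support function, $S_K$ for the surface area measure, $dV_K=\frac1nh_K\,dS_K$ for the cone-volume measure, and $\bV_K=V_K/|K|$. Given an even measure $\mu$ on $S^{n-1}$, Lutwak's even $L_p$-Minkowski problem \cite{Lut} asks for $K\in\cK_e$ with
\begin{equation}\label{mink}
h_K^{1-p}\,dS_K=d\mu .
\end{equation}
When $\mu$ has a density $f$, this is the Monge--Amp\`ere equation
\[
h^{1-p}\det(\nabla^2h+h\,\Id)=f.
\]
For $0\leq p<1$, uniqueness is tied to the log-Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12}.

Kolesnikov and Milman \cite{KM} showed that the local form of the problem is governed by the first nonzero even eigenvalue $\l(K)=\l_{1,e}(-L_K)$ of the Hilbert--Brunn--Minkowski operator. The passage from local to global statements is due to Chen, Huang, Li and Liu \cite{CHLL} and to Putterman \cite{Put}. Define $p_0$ by $\inf\l=n-p_0$. He and Liu, who work in $\R^{n+1}$, proved the following \cite[Theorem 3]{HL}.

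\begin{mthm}[He--Liu]\label{HL}
For smooth positive even densities, uniqueness holds at $p=p_0$. Every $K\in\cK_e$ of class $C^4_+$ has $\l(K)>n-p_0$. For each $p\in(-n,p_0)$, uniqueness fails for infinitely many smooth positive even densities.
\end{mthm}

The last assertion is due to Milman \cite{M24}; see also \cite{JLW}. It is now known that $p_0=0$. The log-Brunn--Minkowski inequality was proved in the OpenAI preprint \cite{OAI}, and Liu, Sun and Xiong \cite{LSX} extended it to centered bodies and found the equality cases. Call $K$ \emph{decomposable} if it is a nontrivial direct sum, that is, if $K=\Pi K+(\Id-\Pi)K$ for a linear projection $\Pi\neq0,\Id$. We use the following part of \cite[Theorems 1.2, 1.3, 1.5]{LSX}.

\begin{mthm}[OpenAI; Liu--Sun--Xiong]\label{logM}
For $K,K'\in\cK_e$,
\begin{equation}\label{logm}
\int\log\frac{h_{K'}}{h_K}\,d\bV_K\geq\frac1n\log\frac{|K'|}{|K|}.
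\end{equation}
If $K$ is indecomposable, equality holds only for dilates, and $V_{K'}=V_K$ implies $K'=K$. For $0<p<1$, equation \eqref{mink} has at most one solution in $\cK_e$.
\end{mthm}

This settles uniqueness for $p\geq0$, and by Theorem \ref{HL} no negative exponent works for all data. We ask for which data uniqueness survives the passage through $p=0$. Dilating $K$, we may assume that $\mu$ is a probability measure. For $s>0$ put
\[
M_s(\mu)=\sup_{\theta\in S^{n-1}}\int_{S^{n-1}}|\theta\cdot u|^{-s}\,d\mu(u)\in[1,\infty].
\]
Our main theorem gives a complete answer.

\begin{mthm}\label{main}
For an even Borel probability measure $\mu$ on $S^{n-1}$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $\varepsilon>0$ such that \eqref{mink} has exactly one solution in $\cK_e$ for every $p\in(-\varepsilon,1)$.
\item[(ii)] $M_s(\mu)<\infty$ for some $s>0$.
\end{enumerate}
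If $M_s(\mu)\leq M$, then $\varepsilon$ can be chosen to depend only on $n,s,M$. If \textup{(ii)} fails and \eqref{mink} has exactly one solution at $p=0$, then it has at least two solutions for almost every $p<0$ sufficiently close to $0$.
\end{mthm}

By H\"older's inequality, (ii) holds for every even density $0\leq f\in L^r$ with $r>1$, and $\varepsilon$ depends only on $n$, $r$ and $\|f\|_r/\|f\|_1$. Neither smoothness nor positivity is needed. Condition (ii) fails for every measure with an atom, and for the integrable density $|u_1|^{-1}\log^{-2}(e/|u_1|)$. The earlier uniqueness theorems for $p<0$ that we know concern constant data \cite{BCD} or bodies with pinched curvature \cite{M25}. For one fixed smooth positive density, some interval of negative exponents could also be extracted from Theorems \ref{HL} and \ref{logM} by the implicit function theorem.

For rough data we need the eigenvalue of an arbitrary $K\in\cK_e$. Let $w$ be a difference of even support functions. With $V(\cdot,\dots,\cdot)$ denoting mixed volume, set
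\[
Q_K(w)=-n(n-1)V(w,w,K[n-2]),\qquad N_K(w)=\int\frac{w^2}{h_K}\,dS_K,
\]
\begin{equation}\label{ray}
\l(K)=\inf_w\frac{Q_K(w)+(n-1)N_K(w)}{N_K(w)-\frac{1}{n|K|}\left(\int w\,dS_K\right)^2},
\end{equation}
where the infimum is over those $w$ with positive denominator. By approximation it suffices to take $w\in C^2$, so this is the extension studied in \cite[Section 4]{HL}; see also \cite{Put,M24}. It is invariant under $GL(n)$. We also set
\[
d(K,K')=\max\frac{h_K}{h_{K'}}\cdot\max\frac{h_{K'}}{h_K},\qquad
\delta(K)=\inf_{K'\text{ decomposable}}\log d(K,K').
\]
Thus $\delta(K)$ is the logarithmic Banach--Mazur distance from $K$ to the direct sums. The next theorem removes all regularity from the strict inequality in Theorem \ref{HL} and makes it quantitative.

\begin{mthm}\label{gap}
There are $c,\gamma>0$, depending only on $n$, such that for every $K\in\cK_e$,
\[
c\,\delta(K)^\gamma\leq\l(K)-n\leq4n(n+1)\,\delta(K).
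\]
In particular, $\l(K)=n$ if and only if $K$ is decomposable.
\end{mthm}

Equality in the local inequality was analyzed for zonoids by van Handel \cite{vH}. The rigidity theorem of \cite{LSX} concerns equality along a whole segment, whereas Theorem \ref{gap} concerns the second variation at one body.

He and Liu conjectured that $\l$ is continuous in the Hausdorff topology \cite[Conjecture 5]{HL}. Hu and Ivaki \cite{HI} recently proved this for polytopes converging to a polytope. We prove the conjecture in full.

\begin{mthm}\label{lip}
For all $K,K'\in\cK_e$,
\[
|\l(K)-\l(K')|\leq4n(n+1)\log d(K,K').
\]
\end{mthm}

The linear modulus is optimal. A bound $o(\log d)$ would make $\l$ constant along Minkowski segments, but $\l=2n$ for the ball and $\l=n$ for the cube. On the other hand, we do not determine the best exponent $\gamma$, and our $\varepsilon$ comes from a compactness argument.

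The lower bound in Theorem \ref{gap} uses the moment coordinates and the tensor computation of \cite{OAI}. The idea of using the remainder in that computation to split the moment potential is taken from \cite{LSX}. What we add is a version that is quantitative and uniform in the regularization. Theorem \ref{lip} starts from the first variation of the eigenvalue computed in \cite{HL}.

\section{The Minkowski problem and the variational approach}

We refer to \cite{Sch} for standard facts on convex bodies. We call $K$ \emph{smooth} if $h=h_K$ is $C^\infty$ and $D^2h:=\nabla^2h+h\,\Id>0$. In that case
\[
L_Kz=\tr\big((D^2h)^{-1}D^2(hz)\big)-(n-1)z
\]
is symmetric on $L^2(\bV_K)$. Its Dirichlet form is $\int|\nabla z|_K^2\,d\bV_K$, where $|\nabla z|_K^2=h\,(D^2h)^{-1}(\nabla z,\nabla z)$; see \cite{KM}. For $w=hz$, the numerator and denominator of \eqref{ray} are $n|K|\int|\nabla z|^2_K\,d\bV_K$ and $n|K|\Var_{\bV_K}z$. Milman \cite{M24} proved that $\l(K)\leq2n$ for smooth $K\in\cK_e$. For fixed $w$, every term in \eqref{ray} is continuous in $K$. Hence $\l$ is upper semicontinuous, and the numerator is nonnegative for all $K$.

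The decomposable bodies form a closed subset of $\cK_e$, because $\Pi K\subset K$ bounds the projections. So $\delta$ is continuous and vanishes exactly on this set. By John's theorem, $\delta\leq\log n$. The cone-volume measure of $K_1\oplus K_2$ is carried by two proper subspaces. It does not change when the summands are dilated so as to preserve the total volume.

Let $C_e$ be the space of even continuous functions on $S^{n-1}$ with the supremum norm. For $f\in C_e$ put $K_f=\{x:x\cdot u\leq e^{f(u)}\text{ for all }u\}$. The map $f\mapsto\log h_{K_f}$ is $1$-Lipschitz, and $\log h_{K_f}\leq f$. Following \cite{CW}, consider
\[
F_p(f)=\frac1p\log\int e^{pf}\,d\mu-\frac1n\log|K_f|,\qquad F_p(K)=F_p(\log h_K),
\]
where the first term means $\int f\,d\mu$ if $p=0$. This functional is $2$-Lipschitz, nondecreasing in $p$, and invariant under the addition of constants. It satisfies $F_p(f)\geq F_p(K_f)$. By Aleksandrov's lemma its Gateaux derivative is the measure
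\begin{equation}\label{first}
F_p'(f)=\frac{e^{pf}\mu}{\int e^{pf}\,d\mu}-\bV_{K_f},
\end{equation}
which depends weakly continuously on $f$. If $F_p'(\log h_K)=0$ and $p<1$, then a dilate of $K$ solves \eqref{mink}. In particular this holds when $K$ is a local minimizer of $F_p$ on $\cK_e$.

\begin{lemma}\label{apriori}
Suppose $M_s(\mu)\leq M$. Then \eqref{mink} has a solution for each $p\in[-s,1)$. For $p\in[-s/2,0]$, every solution satisfies $M_{s/2}(\bV_K)\leq M$ and $C^{-1}\leq h_K\leq C$, where $C=C(n,s,M)$.
\end{lemma}

\begin{proof}
Let $R=\max h_K$. There is a unit vector $\theta$ with $R|\theta\cdot u|\leq h_K(u)\leq R$ for all $u$. If $|K|=1$ and $p\geq-s$, then $F_p(K)\geq F_{-s}(K)\geq\log R-\frac1s\log M$. So $F_p$ attains its minimum, which gives a solution.

Now let $K$ be any solution with $p\in[-s/2,0]$. Then
\[
\frac{d\bV_K}{d\mu}=\frac{h_K^p}{\int h_K^p\,d\mu}\leq|\theta\cdot u|^{-s/2},
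\]
and the Cauchy--Schwarz inequality gives $M_{s/2}(\bV_K)\leq M$. Applying \eqref{logm} with $K'$ the unit ball $B_1$, and then Jensen's inequality, we get
\[
\frac1n\log\frac{|K|}{|B_1|}\geq\int\log h_K\,d\bV_K\geq\log R-\frac2s\log M.
\]
So $|K|$ is comparable to $R^n$. Also $n|K|=\int h_K^p\,d\mu\in[R^p,MR^p]$. Hence $R$ and $|K|$ are comparable to $1$, and then so is the inradius.
\end{proof}

We now prove the non-uniqueness part of Theorem \ref{main}. The second solution is of mountain pass type. To obtain compactness we use the monotonicity trick of Struwe \cite{Str}, in the manner of Jeanjean \cite{Jea}.

\begin{prop}\label{nonunique}
Suppose that $M_s(\mu)=\infty$ for all $s>0$, and that \eqref{mink} has exactly one solution $K_0$ at $p=0$. Then there is $\varepsilon>0$ such that \eqref{mink} has at least two solutions for almost every $p\in(-\varepsilon,0)$.
\end{prop}

\begin{proof}
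\emph{Step 1: a local minimum.} Since $K_0$ is unique, it is indecomposable. By Theorem \ref{logM}, its dilates are the only minimizers of $F_0$. Put $m=F_0(K_0)$. The set $\mathcal N=\{K:d(K,K_0)\leq2\}$ is compact modulo dilations, and $F_p\to F_0$ uniformly on it as $p\to0$. So there are $a,\varepsilon>0$ such that, for $-\varepsilon<p<0$,
\[
F_p>m-1\ \text{ on }\mathcal N,\qquad F_p\geq m+2a\ \text{ on }\{d(K,K_0)=2\}.
\]
Since $F_p(K_0)\leq m$, minimizing over $\mathcal N$ gives a solution with $F_p\leq m$.

\emph{Step 2: $F_p$ is unbounded below for each $p<0$.} Suppose it is bounded below. The body $[-\theta,\theta]+rB_1$ has volume at least $cr^{n-1}$, so
\[
\int(|\theta\cdot u|+r)^p\,d\mu\leq Cr^{p(n-1)/n}
\]
uniformly in $\theta$ and $r$. Hence $\mu(|\theta\cdot u|\leq r)\leq Cr^{|p|/n}$. Then $M_s(\mu)<\infty$ for $s<|p|/n$, a contradiction.

\emph{Step 3: almost critical points.} Fix $p_1\in(-\varepsilon,0)$ and $K_1$ with $F_{p_1}(K_1)<m-1$. Then $K_1\notin\mathcal N$. For $p\in(-\varepsilon,p_1)$, let $c(p)$ be the infimum of $\max F_p$ over continuous paths in $C_e$ from $\log h_{K_0}$ to $\log h_{K_1}$. Then $c(p)\geq m+2a$, while $F_p\leq m$ at both endpoints. The function $c$ is monotone, so it is differentiable almost everywhere. Fix a point $p$ of differentiability. As $p_1$ is arbitrary, it suffices to find a solution with $F_p=c(p)$.

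There is a constant $A$ such that, for every $p'>p$ close to $p$, some path satisfies
\[
\max F_{p'}\leq c(p)+A(p'-p).
\]
Applying $f\mapsto\log h_{K_f}$, we may assume that this path consists of logarithms of support functions. Let $\Gamma_{p'}$ be the set of its points at which $F_p\geq c(p)-(p'-p)$.

Let $0<\eta<a/2$, and take $p'$ so close to $p$ that $p'-p<a$ and $A(p'-p)<\eta^2/2$. We claim that $\|F_p'\|\leq\eta$, in total variation, at some point of the $\eta$-neighborhood $O$ of $\Gamma_{p'}$. Suppose not. By the weak continuity of \eqref{first}, each point of $O$ has a neighborhood on which $F_p'(\cdot)g>\eta$ for one fixed unit vector $g\in C_e$. A partition of unity and a cutoff give a locally Lipschitz vector field $X$, vanishing outside $O$, such that $\|X\|\leq1$ and $F_p'X\geq0$ everywhere, and $F_p'X\geq\eta$ within distance $\eta/2$ of $\Gamma_{p'}$. Move the path along $-X$ for time $\eta/2$. The endpoints lie outside $O$ and stay fixed. The value of $F_p$ never increases, and it drops by at least $\eta^2/2$ on $\Gamma_{p'}$. The new path has $\max F_p<c(p)$, which is impossible. This proves the claim.

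For $f\in\Gamma_{p'}$ put $\rho=e^{pf}/\int e^{pf}\,d\mu$ and $\kappa=1-p'/p\in(0,1)$. Then
\[
\frac1{p'}\log\int\rho^{1-\kappa}\,d\mu=F_{p'}(f)-F_p(f)\leq(A+1)(p'-p).
\]
Hence $\int(\rho-\rho^{1-\kappa})\,d\mu\leq C\kappa$, with $C$ independent of $p'$. The integrand is at least $-\kappa$, so for $T>1$,
\[
\int_{\{\rho>T\}}\rho\,d\mu\leq\frac{(C+1)\kappa}{1-T^{-\kappa}}.
\]
The right side tends to $(C+1)/\log T$ as $p'\downarrow p$.

Let $\eta\to0$ and $p'\downarrow p$, and take the bodies $K_f$ at the points given by the claim. Both $f$ and $\log h_{K_f}$ lie within $\eta$ of one element of $\Gamma_{p'}$. After dilation we obtain a sequence of bodies $K_j$, with $\rho_j=h_{K_j}^p$ and $\int\rho_j\,d\mu=1$, such that
\begin{equation}\label{PS}
F_p(K_j)\to c(p),\qquad\|\rho_j\mu-\bV_{K_j}\|\to0,\qquad
\lim_{T\to\infty}\limsup_j\int_{\{\rho_j>T\}}\rho_j\,d\mu=0.
\end{equation}

\emph{Step 4: compactness.} Pass to a subsequence for which the linear subspace $E=\{u:\sup_jh_{K_j}(u)<\infty\}$ has the largest possible dimension. By maximality, $h_{K_j}(u)\to\infty$ for every $u\notin E$. So $\rho_j\to0$ off $E$, and \eqref{PS} gives $\bV_{K_j}(E\cap S^{n-1})\to1$. The subspace concentration inequality for symmetric bodies \cite{BLYZ13} states that $\bV_{K_j}(E\cap S^{n-1})\leq\dim E/n$. Hence $E=\R^n$ and the $K_j$ are bounded. Moreover $|K_j|\to e^{-nc(p)}>0$. A subsequential limit $K$ is therefore a body with $\bV_K=h_K^p\mu$ and $F_p(K)=c(p)>m$. A dilate of $K$ is the second solution.
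\end{proof}

\section{The proof of the main theorem}

We first prove the lower bound in Theorem \ref{gap}. Until that proof is complete, $c$ and $C$ denote positive constants that depend only on $n$.

Let $f\in C_e$, $q\geq1$ and $\psi(s)=e^{q(s-1)}$. For $u\in S^{n-1}$ and $x\in\R^n$, write $\xi=e^{-f(u)}u$ and $s=x\cdot\xi$. With $\sigma$ the spherical measure, define
\[
\Phi_q(f)=\log\int_{\R^n}\exp\Big(-\int\psi(s)\,d\sigma\Big)dx,\qquad
U(x)=\int\psi(s)\,d\sigma+\Phi_q(f).
\]
Let $\E$ denote integration against the probability measure $e^{-U}dx$. The function $U$ is smooth and even, and
\[
D^2U=\int\psi''(s)\,\xi\otimes\xi\,d\sigma
\]
is uniformly positive. If $q$ is large, the cap $\{u:u\cdot x\geq|x|/2\}$ alone gives $D^2U\geq\Id$ for $|x|\geq4\max e^f$. The same cap shows that $e^{-U}$ decays doubly exponentially, uniformly in $q$. By dominated convergence, as $q\to\infty$ we have $\Phi_q(f)\to\log|K_f|$ and $e^{-U}\to|K_f|^{-1}\mathbf 1_{K_f}$ in $L^1$.

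We need two facts from \cite[Lemmas 3.1, 3.2]{LSX}, which build on \cite{BB,CEK,Kl,OAI}. They hold for every smooth, uniformly convex $U$ for which $e^{-U}dx$ is a centered probability measure.
\begin{enumerate}
\item[(a)] There is a smooth convex $\varphi$ on $\R^n$, with bounded positive definite Hessian and $\varphi\to\infty$ at infinity, such that $y\mapsto x=\nabla\varphi(y)$ is a diffeomorphism of $\R^n$ carrying $e^{-\varphi}dy$ to $e^{-U}dx$. Thus $\det D^2\varphi=e^{U(x)-\varphi}$.
\item[(b)] Regard $\tau=D^2\varphi$ as a function of $x$, and put $A=x^i\p_i-\tau^{ij}\p_i\p_j$, where $\p_i=\p/\p x^i$. Then $A(A-1)C_c^\infty$ is dense in the orthogonal complement of the affine functions in $L^2(e^{-U}dx)$.
\end{enumerate}
We translate $y$ so that $\nabla\varphi(0)=0$. Let $\p_j^*=U_j-\p_j$ be the adjoint of $\p_j$. Since $\p/\p y_i=\tau^{ij}\p_j$, the tensor $T^{ijk}=\tau^{kl}\p_l\tau^{ij}$ is the third derivative of $\varphi$, and so it is symmetric. Integration by parts in $y$ gives $\p_j^*\tau^{ij}=x^i$, and hence $A=\p_j^*\tau^{jk}\p_k$. Using $[\p_k,\p_j^*]=U_{jk}$, we find
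\begin{equation}\label{Atau}
A\tau^{il}=\p_j^*(\tau^{lk}\p_k\tau^{ij})=\tau^{il}-(\tau D^2U\,\tau)^{il}-\p_j\tau^{lk}\,\p_k\tau^{ij}.
\end{equation}

For a tensor at $x$, we write $|\cdot|_\tau$ for its Euclidean norm in linear coordinates in which $\tau(x)=\Id$. Thus $|\xi|_\tau^2=\xi\cdot\tau\xi$, and $|X|_\tau^2=\tr X^2$ whenever $X\tau$ is a symmetric matrix. In such coordinates $\p_j\tau^{lk}\p_k\tau^{ij}=\sum_{j,k}T^{ljk}T^{ijk}$, a positive semidefinite matrix. The Brascamp--Lieb inequality \cite{BL} for $e^{-\varphi}$ reads
\begin{equation}\label{poinc}
\Var G\leq\E|\nabla G|_\tau^2 .
\end{equation}

For $\zeta\in C_c^\infty(\R^n)$, set
\[
P=\tau D^2\zeta,\qquad W^i=\p_j^*(P\tau)^{ij},\qquad J=\E\tr(D^2U\,P\tau P^T).
\]
Expanding and using the symmetry of $T$ gives $W=\tau\nabla(A\zeta-\zeta)$. Hence $\p_i^*W^i=A(A-1)\zeta$. Also $W$ is a gradient in the variable $y$, so $(DW)\tau$ is symmetric. The next computation goes back to \cite{OAI}; see also \cite{LSX}. We include it because we need this form of the remainder.

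\begin{lemma}\label{tensor}
$\E|DW|_\tau^2-J\geq\E|DW-P|_\tau^2+\frac12\E|\nabla P|_\tau^2$.
\end{lemma}

\begin{proof}
Put $B=D^2\zeta$. We evaluate each integrand in linear coordinates in which, at the given point, $\tau=\Id$ and $B=\mathrm{diag}(b_i)$. Sums run over $i,j,k$, and we abbreviate $Z=\zeta_{ijk}$, $T=T^{ijk}$. Then
\[
\p_k(P\tau)^{ij}=Z+(b_i+b_j)T,\qquad\p_jP^k_i=Z+b_iT.
\]
Multiply the identity $\p_kW^i=\p_j^*\p_k(P\tau)^{ij}+U_{jk}(P\tau)^{ij}$ by $P_i^k$ and integrate:
\[
\E\tr(DW\,P)-J=\E\sum\big(Z+(b_i+b_j)T\big)(Z+b_iT).
\]
Next multiply \eqref{Atau} by $(B\tau B)_{il}$ and integrate. The left side becomes $\E\,T^{ilj}\p_j(B\tau B)_{il}$, so
\[
\E|P|_\tau^2-J=\E\sum\big((b_i+b_j)ZT+(b_ib_j+b_i^2)T^2\big).
\]
Write $t_l=Z+b_lT$ for $l=i,j,k$. Subtract the second identity from twice the first, and symmetrize in $i,j,k$:
\begin{align*}
2\E\tr(DW\,P)-\E|P|_\tau^2-J&=\E\sum(t_i^2+t_it_j)\\
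&=\tfrac16\E\sum\big(t_i^2+t_j^2+t_k^2+(t_i+t_j+t_k)^2\big).
\end{align*}
This is at least $\frac12\E\sum t_i^2=\frac12\E|\nabla P|_\tau^2$. Adding $\E|DW-P|_\tau^2$ to both sides proves the lemma.
\end{proof}

In the next two lemmas $f$ is fixed and satisfies
\begin{equation}\label{john}
\tfrac12\leq e^f\leq2\sqrt n.
\end{equation}
The first adapts a maximum principle argument of Klartag \cite{Kl}.

\begin{lemma}\label{hess}
For all large $q$, we have $\tau\leq C\,\Id$, $|\varphi(0)|\leq C$ and $\varphi(y)\geq c|y|-C$.
\end{lemma}

\begin{proof}
Let $R=8\sqrt n$, and fix $\eta\in C_c^\infty(\R)$ with $\eta(r)=r^2$ on $[-R,R]$. For a unit vector $\theta$, put $t=\theta\cdot\tau\theta$, $r=\theta\cdot x$ and $G=t+\eta(r)$. By \eqref{Atau},
\[
-AG\geq-t+D^2U(\tau\theta,\tau\theta)+\eta''(r)t-r\eta'(r).
\]
If $|r|\leq R$, the right side is at least $t-2R^2$. Otherwise $D^2U\geq\Id$, and it is at least $t^2-Ct-C$. So $-AG\geq1$ wherever $G\geq C_1$, for some $C_1=C_1(n)$.

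Regarded as a function of $x$, $\varphi$ satisfies $A\varphi=\p_j^*x^j=x\cdot\nabla U-n\geq-n$. By (a), $G-\epsilon\varphi$ attains its maximum for each $\epsilon>0$. At that point $-AG\leq\epsilon n$, so $G<C_1$ there if $\epsilon<1/n$. Letting $\epsilon\to0$ gives $G\leq C_1$ everywhere.

For the remaining bounds we argue as in \cite{LSX}. By convexity and $\nabla\varphi(0)=0$, for all $y,y_0$ and $x=\nabla\varphi(y)$,
\[
\varphi(y_0)-\varphi(0)\geq(x\cdot y_0)_+-x\cdot y.
\]
Integrating against $e^{-\varphi(y)}dy$ and using $\E\,x\cdot y=n$ gives $\varphi(y_0)-\varphi(0)\geq c|y_0|-n$. Together with $\tau\leq C\,\Id$ and $\int e^{-\varphi}=1$, this bounds $|\varphi(0)|$.
\end{proof}

\begin{lemma}\label{split}
There is $\gamma=\gamma(n)>0$ such that, for all large $q$ and all $\zeta\in C_c^\infty$,
\[
\E|\nabla P|_\tau^2+(\E\tr P)^2\geq c\,\delta(K_f)^\gamma\,\E|P|_\tau^2.
\]
\end{lemma}

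\begin{proof}
Write $K=K_f$ and fix $D>0$. Suppose that along a sequence $q\to\infty$ there are test functions with $\E|P|_\tau^2=1$ and $\E|\nabla P|_\tau^2+(\E\tr P)^2\leq D$. It suffices to show that $\delta(K)\leq CD^c$. Since $\delta\leq\log n$, we may assume that $D$ is smaller than a constant depending on $n$.

By Lemma \ref{hess}, a subsequence of the potentials converges in $C^1_{\rm loc}$ to some $\varphi_\infty$, and $\nabla\varphi_\infty$ carries $e^{-\varphi_\infty}dy$ to the uniform probability measure on $K$. In particular $\nabla\varphi_\infty$ takes values in $K$. The $e^{-\varphi_\infty}$-mass outside the ball $B_\rho$ is at most $Ce^{-c\rho}$, while a ball of radius $r\leq1$ centered in $K$ has uniform measure at least $cr^n$. Therefore
\begin{equation}\label{dense}
K\subset\nabla\varphi_\infty(B_\rho)+Ce^{-c\rho}B_1.
\end{equation}

From now on we regard $P$ and $\tau$ as functions of $y$. For each fixed $\rho\geq1$ and all large $q$, we have $\varphi\leq C\rho$ on $B_\rho$. Since $\det\tau\geq ce^{-\varphi}$ and $\tau\leq C\,\Id$, also $\tau\geq e^{-C\rho}\Id$ on $B_\rho$. Hence $\int_{B_\rho}|D_yP|^2dy\leq e^{C\rho}D$.

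Let a bar denote the average over $B_1$, and put $\Lambda=\overline{P\tau}\,\bar\tau^{-1}$. Then $\Lambda-\bar P=\overline{(P-\bar P)\tau}\,\bar\tau^{-1}$, so the Euclidean Poincar\'e inequality gives
\begin{equation}\label{const}
\|P-\Lambda\|_{L^2(B_\rho)}\leq e^{C\rho}\sqrt D.
\end{equation}
By \eqref{poinc} applied to $|P|_\tau$ and to $\tr P$, both $|P|_\tau-1$ and $\tr P$ have norm at most $C\sqrt D$ in $L^2(e^{-\varphi}dy)$. Restricting to $B_1$ and using \eqref{const}, we get
\[
|\Lambda|\leq C,\qquad\tr\Lambda=O(\sqrt D),\qquad\tr\Lambda^2=1+O(\sqrt D).
\]

Since $\Lambda\bar\tau$ is symmetric, $\Lambda^T$ has real eigenvalues and an eigenbasis that is orthonormal for $\bar\tau$, where $c\,\Id\leq\bar\tau\leq C\,\Id$. By the trace estimates, the eigenvalues split into two nonempty groups at distance at least $c$. Let $\Pi$ be the spectral projection of $\Lambda$ for one group. Then $|\Pi|\leq C$. If $a,b$ are eigenvectors of $\Lambda^T$ with eigenvalues $\alpha,\beta$, the symmetry of $P\tau$ gives
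\[
(\alpha-\beta)\,a\cdot\tau b=a\cdot\big((\Lambda-P)\tau-\tau(\Lambda-P)^T\big)b.
\]
Consequently
\begin{equation}\label{mixed}
\|\Pi\,D^2\varphi\,(\Id-\Pi^T)\|_{L^2(B_\rho)}\leq e^{C\rho}\sqrt D.
\end{equation}

Take $y_1,y_2\in B_\rho$, and put $y_3=\Pi^Ty_1+(\Id-\Pi^T)y_2$ and $b=y_3-y_1\in\ker\Pi^T$. The function $y\mapsto\Pi(\nabla\varphi(y+b)-\nabla\varphi(y))$ is $C$-Lipschitz. By \eqref{mixed} on $B_{C\rho}$, its norm in $L^2(B_{\rho+1})$ is at most $e^{C\rho}\sqrt D$. So it is bounded on $B_\rho$ by $e^{C\rho}D^{1/(n+2)}$. The same argument applies to $\Id-\Pi$ and $y_3-y_2$. Hence
\[
|\nabla\varphi(y_3)-\Pi\nabla\varphi(y_1)-(\Id-\Pi)\nabla\varphi(y_2)|\leq e^{C\rho}D^{1/(n+2)}.
\]
Take $q$ so large that $|\nabla\varphi-\nabla\varphi_\infty|\leq e^{-\rho}$ on $B_{C\rho}$. With \eqref{dense} and \eqref{john} we conclude that
\[
K\subset\Pi K+(\Id-\Pi)K\subset\big(1+Ce^{-c\rho}+e^{C\rho}D^{1/(n+2)}\big)K.
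\]
The body in the middle is decomposable. Choosing $\rho$ to be a small multiple of $\log(1/D)$ gives $\delta(K)\leq CD^c$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{gap}]
For a function $G$ of $(x,u)$, write $\langle G\rangle=\int\E[\psi''(s)G]\,d\sigma$. Thus $J=\langle|P^T\xi|_\tau^2\rangle$. For $g\in C_e$ put $G_g=\int g\,s\psi'(s)\,d\sigma$. Differentiating $\Phi_q(f+tg)$ at $t=0$, and using $\p_j^*\tau^{ij}=x^i$, we get
\begin{align*}
m_q(g)&:=\Phi_q'(f)g=\E G_g=\langle g|\xi|_\tau^2\rangle,\\
-\Phi_q''(f)(g,g)&=m_q(g^2)+\langle g^2s^2\rangle-\Var G_g.
\end{align*}
By scaling, $\Phi_q(f+a)=\Phi_q(f)+na$ for constants $a$. So $m_q$ is a positive measure of mass $n$, and $\Phi_q''(f)(g,g)$ does not change when a constant is added to $g$.

Assume that $m_q(g)=0$. Then $G_g$ is even and has mean zero, so it is orthogonal to the affine functions. Integration by parts gives $\E[\psi'(s)W\cdot\xi]=\E[\psi''(s)\,\xi\cdot P\tau\xi]$, and
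\begin{align*}
\E[G_g\,\p_i^*W^i]&=\langle g\,\xi\cdot P\tau\xi\rangle+\langle gs\,W\cdot\xi\rangle,\\
\E(\p_i^*W^i)^2&=\E|DW|_\tau^2+\langle(W\cdot\xi)^2\rangle.
\end{align*}
It follows that
\begin{align*}
\mathcal D&:=-\Phi_q''(f)(g,g)+\E(G_g-\p_i^*W^i)^2\\
&=\langle(W\cdot\xi-gs)^2\rangle+\langle|P^T\xi-g\xi|_\tau^2\rangle+\big(\E|DW|_\tau^2-J\big).
\end{align*}
By Lemma \ref{tensor} all three terms are nonnegative, and by (b) we have $\inf_\zeta\mathcal D=-\Phi_q''(f)(g,g)$. In particular $\Phi_q$ is concave. Lemma \ref{tensor} also gives
\[
\E|\nabla P|_\tau^2\leq2\mathcal D,\qquad\E|DW-P|_\tau^2\leq\mathcal D,\qquad J\leq\E|DW|_\tau^2.
\]
By the triangle inequality,
\[
m_q(g^2)^{1/2}\leq\sqrt J+\sqrt{\mathcal D}\leq(\E|P|_\tau^2)^{1/2}+2\sqrt{\mathcal D}.
\]
Moreover, since $m_q(g)=0$,
\[
\E\tr DW=\E[\nabla U\cdot W]=\langle\xi\cdot P\tau\xi\rangle=\langle(P^T\xi-g\xi)\cdot\tau\xi\rangle.
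\]
Hence $|\E\tr DW|\leq\sqrt{n\mathcal D}$ and $|\E\tr P|\leq2\sqrt{n\mathcal D}$. If $f$ satisfies \eqref{john} and $q$ is large, Lemma \ref{split} now gives $c\,\delta(K_f)^\gamma m_q(g^2)\leq\mathcal D$. Taking the infimum over $\zeta$, we obtain, for every $g\in C_e$,
\begin{equation}\label{strong}
-\Phi_q''(f)(g,g)\geq c\,\delta(K_f)^\gamma\big(m_q(g^2)-\tfrac1nm_q(g)^2\big).
\end{equation}

The concave functions $\Phi_q$ converge pointwise to the Gateaux differentiable function $\log|K_f|$. So their directional derivatives converge, that is, $m_q(g)\to n\int g\,d\bV_{K_f}$.

Let $K$ be smooth. After a linear map, $B_1\subset K\subset\sqrt nB_1$. Let $g$ be smooth and even. For small $t$, the function $h_Ke^{tg}$ is the support function of a smooth body $K_t$, and its logarithm satisfies \eqref{john}. Put $\Phi(t)=\log|K_t|$. By \eqref{strong} and Fatou's lemma,
\[
\Phi'(0)-\Phi'(t)\geq cn\int_0^t\delta(K_r)^\gamma\Var_{\bV_{K_r}}g\,dr\qquad(t>0).
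\]
On the other hand, the second variation of volume gives
\[
-\Phi''(0)=n\Big(\int|\nabla g|_K^2\,d\bV_K-n\Var_{\bV_K}g\Big).
\]
Dividing by $t$ and letting $t\to0$ proves $\l(K)\geq n+c\,\delta(K)^\gamma$. The bound extends to all of $\cK_e$, because $\l$ is upper semicontinuous and $\delta$ is continuous.
\end{proof}

We now turn the eigenvalue bound into uniqueness. Since the data are rough, we argue along a Minkowski segment and do not use the continuity method.

\begin{prop}\label{local}
Let $K\in\cK_e$ be indecomposable. There are $\varepsilon>0$ and a Hausdorff neighborhood of $K$ in $\cK_e$ on which the map $K'\mapsto h_{K'}^{1-p}S_{K'}$ is injective for every $|p|<\varepsilon$.
\end{prop}

\begin{proof}
Suppose not. Then there are sequences $p\to0$ and $K_0,K_1\to K$, whose index we suppress, with $K_0\neq K_1$ and $dS_{K_1}=(h_1/h_0)^{p-1}dS_{K_0}$. Here $h_t$ is the support function of $K_t=(1-t)K_0+tK_1$. Put
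\[
w=h_1-h_0,\qquad v(t)=|K_t|,\qquad a=N_{K_0}(w),\qquad b=v'(0)=\int w\,dS_{K_0}.
\]
Then $w\to0$ uniformly, $a\to0$ and $b=O(\sqrt a)$. Also $a>0$, since otherwise $S_{K_1}=S_{K_0}$ and so $K_1=K_0$. Taylor expansion gives
\begin{align}
v'(1)&=\int w\,(1+w/h_0)^{p-1}dS_{K_0}=b-(1+o(1))a,\label{vprime}\\
nv(1)&=\int(1+w/h_0)^ph_0\,dS_{K_0}=nv(0)+pb+O(a).\notag
\end{align}
For $r=v^{1/n}$ these imply $r'(1)=r'(0)+O(a)$ and $r(1)-r(0)=\frac pn\,r'(0)+O(a)$. By the Brunn--Minkowski inequality $r$ is concave, so $r'(1)\leq r(1)-r(0)\leq r'(0)$. Hence $r'(0)=O(a)$, and $v'(t)=O(a)$ uniformly on $[0,1]$.

Next, if $S_{K_1}\geq\kappa S_{K_0}$ with $0<\kappa\leq1$, then $S_{K_t}\geq\kappa S_{K_0}$ for all $t\in[0,1]$. For smooth bodies this is the concavity of $\det^{1/(n-1)}$. In general, convolve both measures with the same smooth positive approximate identity on the sphere and solve the two even Minkowski problems. The solutions are smooth \cite{CY} and converge to $K_0$ and $K_1$, so the inequality passes to the limit. We may take $\kappa=1-o(1)$, and therefore $N_{K_t}(w)\geq(1-o(1))a$.

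By the lower bound in Theorem \ref{gap} and the continuity of $\delta$, there is a fixed $\beta>0$ such that eventually $\l(K_t)\geq n+\beta$ for all $t\in[0,1]$. Then \eqref{ray} gives
\[
-v''(t)=Q_{K_t}(w)\geq(1+\beta)N_{K_t}(w)-\frac{(n+\beta)v'(t)^2}{nv(t)}\geq(1+\beta-o(1))a.
\]
Integrating over $[0,1]$ contradicts \eqref{vprime}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nonunique} gives the last assertion and the implication from (i) to (ii).

Fix $s$ and $M$. Existence is given by Lemma \ref{apriori}, and uniqueness for $0<p<1$ by Theorem \ref{logM}. If no $\varepsilon(n,s,M)$ works, there are exponents $p_j\leq0$ tending to $0$ and measures $\mu_j$ with $M_s(\mu_j)\leq M$, such that \eqref{mink} has two distinct solutions $K_j,K_j'$. By Lemma \ref{apriori} we may assume that $K_j\to K$ and $K_j'\to K'$ in $\cK_e$. Since
\[
dV_{K_j'}=(h_{K_j'}/h_{K_j})^{p_j}\,dV_{K_j},
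\]
we have $V_{K'}=V_K$. The bound $M_{s/2}(\bV_{K_j})\leq M$ passes to the weak limit. So $V_K$ vanishes on every great subsphere, and $K$ is indecomposable. By Theorem \ref{logM}, $K'=K$. This contradicts Proposition \ref{local}.
\end{proof}

\section{The first even eigenvalue}

We first prove Theorem \ref{lip} for smooth bodies. We then show that the continuous extension agrees with \eqref{ray}.

\begin{prop}\label{smoothlip}
Theorem \ref{lip} holds for smooth bodies $K_0,K_1\in\cK_e$.
\end{prop}

\begin{proof}
Let $K_t=(1-t)K_0+tK_1$. The function $\l(K_t)$ is continuous, since the operators are uniformly elliptic and depend smoothly on $t$. Fix $t$, and write
\[
K=K_t,\quad h=h_K,\quad\l=\l(K),\quad\kappa=\l-n+1,\quad\phi=(h_{K_1}-h_{K_0})/h.
\]
Let $z$ be an even eigenfunction, $-L_Kz=\l z$, normalized by $\int z^2\,d\nu=1$, where $d\nu=h\,dS_K$. Put $w=hz$ and $X=(D^2h)^{-1}D^2w$. Then $\tr X=-\kappa z$ and $\tr X^2\geq0$.

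Keep $w$ fixed and differentiate in $t$. The symmetry of mixed volumes and of $L_K$ gives
\begin{align*}
\dot Q&=\int\phi\,\big(\tr X^2-(\tr X)^2\big)\,d\nu,\\
\dot N&=\int\phi\,\big((n-2)z^2+L_K(z^2)\big)\,d\nu
=\int\phi\,\big((n-2-2\l)z^2+2|\nabla z|_K^2\big)\,d\nu.
\end{align*}
For $n=2$, both sides of the first formula vanish. Since $\int w\,dS_K=0$, the derivative of the quotient in \eqref{ray} is
\begin{equation}\label{der}
\dot Q-\kappa\dot N=\int\phi\,\big(\tr X^2+\kappa(\l+1)z^2\big)\,d\nu-2\kappa\int\phi\,|\nabla z|_K^2\,d\nu.
\end{equation}
At an eigenfunction this is the variation computed in \cite{HL}. The same formula applies to dilations of $K$, which correspond to $\phi=1$ and leave the quotient unchanged. So the two positive measures integrated against $\phi$ in \eqref{der} have the same mass $2\kappa\l$. (This identity is also a case of the centro-affine Bochner formula \cite{M25}.) As $\l\leq2n$, we obtain
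\[
|\dot Q-\kappa\dot N|\leq4n(n+1)\osc\phi.
\]

The quotient bounds $\l(K_{t'})$ from above and equals it at $t'=t$. So $4n(n+1)\osc\phi$ bounds the upper Dini derivative of $\l(K_t)$ in either direction along the segment. Finally, with $r=h_{K_1}/h_{K_0}$, we have $\phi=\p_t\log(1-t+tr)$, which is increasing in $r$. Hence $\int_0^1\osc\phi\,dt=\log d(K_0,K_1)$.
\end{proof}

The next lemma replaces an eigenfunction by a difference of support functions, uniformly in the body. The use of an auxiliary Monge--Amp\`ere equation is in the spirit of \cite{GPT}. All norms and integrals in it are taken with respect to $\bV_K$, and $C$ depends only on $n$.

\begin{lemma}\label{approx}
Let $K\in\cK_e$ be smooth, and let $z$ be an even eigenfunction for $\l=\l(K)$ with $\|z\|_2=1$. For each $t\in(0,1/C)$ there is a smooth $K'\in\cK_e$ such that $\omega=(h_{K'}/h_K-1)/t$ satisfies
\[
\|\omega\|_\infty\leq C,\qquad\int\big(|\nabla(\omega-z)|_K^2+(\omega-z)^2\big)\leq Ct.
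\]
\end{lemma}

\begin{proof}
We first show that $\|z\|_\infty\leq C$. Let $\beta=\|z\|_n$ and $\rho=(1+z^2/\beta^2)^{1/2}$. By \cite{CY} there is a smooth $Y\in\cK_e$ with $S_Y=\rho^{n-1}S_K$. Since $\|\rho\|_{n-1}\leq2$, Minkowski's first inequality gives $|Y|\leq2^n|K|$. For $x\in Y$, Cauchy's projection formula gives
\[
n|Y|\geq\int_{S^{n-1}}|x\cdot u|\,dS_K=2|x|\,\big|\mathrm{proj}_{x^\perp}K\big|\geq\|x\|_K\,|K|.
\]
The last step holds because the longest chord of $K$ in a given direction passes through the origin. Thus $\chi=h_Y/h_K$ satisfies $0<\chi\leq n2^n$. By the arithmetic--geometric mean inequality,
\[
L_K\chi+(n-1)\chi\geq(n-1)\rho\geq|z|/\beta.
\]
At a maximum point of $\pm z+(\l+1)\beta\chi$ we therefore have $|z|\leq C\beta$. Hence
\[
\|z\|_\infty\leq C\beta\leq C\|z\|_\infty^{1-2/n},
\]
which proves the bound.

Now put $g=(1+\l)z$ and $h=h_K$. The $L_p$-Minkowski problem with $p>n$ and smooth positive data has a unique smooth positive solution \cite{CW}. Taking $p=n+1$, we obtain a smooth $K'\in\cK_e$ with
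\[
h_{K'}^{-n}\det D^2h_{K'}=e^{-tg}h^{-n}\det D^2h.
\]
Evaluating at the extrema of $h_{K'}/h$ gives $|\log(h_{K'}/h)|\leq t\|g\|_\infty$. So $\|\omega\|_\infty\leq C$, and
\[
\varrho:=\frac{\det D^2h_{K'}}{\det D^2h}=1+t(n\omega-g)+O(t^2).
\]
The arithmetic--geometric mean inequality gives
\[
(n-1)(1+t\omega)+tL_K\omega\geq(n-1)\varrho^{1/(n-1)}.
\]
Hence $r:=L_K\omega-\omega+g\geq-Ct$. Minkowski's first inequality for the pair $K',K$ reads
\[
\int\varrho\geq\Big(\int(1+t\omega)\varrho\Big)^{(n-1)/n}.
\]
Expanding to first order in $t$ yields $\int r=\int(g-\omega)\leq Ct$. Therefore $\|r\|_1\leq Ct$. Finally $(L_K-1)(\omega-z)=r$, so the integral in the statement equals $-\int(\omega-z)r\leq Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Let $K\in\cK_e$, and let smooth bodies $K_j\in\cK_e$ converge to $K$. By Proposition \ref{smoothlip}, $\l(K_j)$ converges to a limit $\l_*$. Upper semicontinuity gives $\l_*\leq\l(K)$.

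Fix a small $t>0$, and let $K_j'$ be given by Lemma \ref{approx}. For the body $K_j$ and the test function $(h_{K_j'}-h_{K_j})/t$, the numerator of \eqref{ray} is at most $n|K_j|(\l(K_j)+C\sqrt t)$, and the denominator is at least $n|K_j|(1-C\sqrt t)$. Since $(1-Ct)K_j\subset K_j'\subset(1+Ct)K_j$, a subsequence of $K_j'$ converges to some $K'\in\cK_e$. Mixed volumes are continuous and surface area measures are weakly continuous. So the test function $(h_{K'}-h_K)/t$ gives
\[
\l(K)\leq\frac{\l_*+C\sqrt t}{1-C\sqrt t}.
\]
Letting $t\to0$, we get $\l(K)=\l_*$. Hence Proposition \ref{smoothlip} extends to all of $\cK_e$ by approximation.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{gap}]
Let $K=K_1\oplus K_2$ with $0<k=\dim K_1<n$, and take $w=h_{K_1}$. From $|K+tK_1|=(1+t)^k|K|$ we get
\[
\int w\,dS_K=k|K|,\qquad Q_K(w)=-k(k-1)|K|.
\]
At each point of the support of $S_K$, the function $w$ equals $0$ or $h_K$, so $N_K(w)=k|K|$. The quotient in \eqref{ray} is therefore
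\[
\frac{k(n-k)}{k-k^2/n}=n.
\]
Together with the lower bound, this shows that $\l=n$ on decomposable bodies. The upper bound for general $K$ now follows from Theorem \ref{lip}.
\end{proof}

\end{document}
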